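# A note on motions that join any two pseudospherical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study motions of surfaces of Gaussian curvature $-1$ whose normal velocity $U$ is built from the modified Korteweg–de Vries (mKdV) hierarchies along the two families of asymptotic lines. The simplest mixed case is $U=\omega_x+\omega_y$, where $\omega$ is the angle between these lines; McLachlan and Segur asked whether it is integrable. With no assumption at infinity, we prove two results: (i) every such motion separates into two uncoupled equations of the mKdV hierarchy; and (ii) if both families enter $U$, then the motion can carry any pseudospherical front exactly onto any other, in any prescribed time. The condition in (ii) is also necessary. The proof rests on a nonlinear approximation theorem of Runge type, obtained by dressing.

## 1. Introduction and equations of motion

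Integrable equations govern certain motions of vortex filaments [6], space curves [8], and plane curves [5]. McLachlan and Segur [10] found the same phenomenon for surfaces. On a surface of curvature $-1$, let $x,y$ be arclengths along the asymptotic lines, and let $\omega$ be the angle between them. They showed that a normal velocity $U$ preserves this curvature if and only if $U_{xy}=U\cos\omega$, and that $U=\omega_x$ leads to the mKdV equation. They left open whether a mixed velocity such as $U=\omega_x+\omega_y$ is integrable.

Perline [11] answered this question for soliton surfaces and extended the motion to the whole hierarchy. On those surfaces, the flows along one family of asymptotic lines are linear combinations of the flows along the other. Rogers and Schief [12, Chapter 2] give an account of moving pseudospherical surfaces and their Bäcklund transformations.

These results do not say how a general surface behaves under a mixed motion, or which surfaces it can reach. Here we settle both matters, with no decay, periodicity, or smallness assumption.

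In §2 we put all smooth motions in one-to-one correspondence with pairs of solutions of uncoupled mKdV equations, together with one constant. This applies the nonlinear d'Alembert formula of Krichever [7] and Toda [15], in the general form of Brander and Dorfmeister [4] and with Brander's global factorization [3].

The main result occupies §§3–5. *Given any two pseudospherical fronts in $\mathbb R^3$ and any $T>0$, there is a smooth motion with $U=\omega_x+\omega_y$ that equals the first at $t=0$ and the second at $t=T$.* The same holds for every velocity that involves both hierarchies, and for none that involves only one. No forcing is applied and there is no boundary; all the freedom enters from infinity.

The closest earlier result we know is linear. Rosier [13] joined any two $L^2$ states of the linearized KdV equation on a half-line by a locally square-integrable solution, and we follow his plan of approximation and exhaustion. Zhang [17] controlled KdV locally on an interval by choosing data outside it, which is related to our construction (4.4). To handle large data we approximate vector fields on the space of solutions, an idea familiar from Andersén and Lempert [2]. Our vector fields come from the dressing method of Zakharov and Shabat [16].

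We begin with the equations. Identify $\mathbb R^3$ with $su(2)$ through $e_j=-i\sigma_j/2$, so that the bracket is the cross product. Extend the dot product complex-bilinearly. The Gauss equation
$$\omega_{xy}=\sin\omega\tag{1.1}$$
is the compatibility condition of $F_x=FA$, $F_y=FB$, where
$$A=\lambda e_1-\omega_xe_3,\qquad B=-\lambda^{-1}(\cos\omega\,e_1+\sin\omega\,e_2).\tag{1.2}$$
For a connection $\Omega$, write $\Omega^H=H^{-1}\Omega H+H^{-1}dH$. With $\rho=\exp(\pi e_2)$, define the *transposed* connection
$$\hat\Omega(\lambda)=\Omega^{\exp(\omega e_3)\rho}(1/\lambda).$$
It has the form (1.2) with $x$ and $y$ exchanged. Hats on frames and associated quantities will refer to $\hat\Omega$.

The AKNS recursion [1] gives a unique formal series $Z=e_1+\sum_{i\ge1}Z_i\lambda^{-i}$ with
$$Z_x+[A,Z]=0,\qquad Z\cdot Z=1.\tag{1.3}$$
Each $Z_i$ is a polynomial in the first $i$ $x$-derivatives of $\omega$. For even $N$, $Z_N\perp e_3$. For odd $N$, $Z_N=-p_Ne_3$, where
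$$p_1=\omega_x,\qquad p_3=-\omega_{xxx}-\tfrac12\omega_x^3,\qquad\dots$$
Let $q_N$ be the same expressions in $y$. Given odd real polynomials $P=\sum P_N\lambda^N$ and $Q=\sum Q_N\lambda^N$, our equation of motion is
$$\omega_t=\sum_N(P_Np_N+Q_Nq_N).\tag{1.4}$$
A *solution* is a smooth real function satisfying (1.1) and (1.4) for all $(x,y)\in\mathbb R^2$, on a time interval containing $0$.

Put $\Omega=A\,dx+B\,dy+C\,dt$, where
$$C=(PZ)_{\ge0}+\operatorname{Ad}\big(\exp(\omega e_3)\rho\big)\,(Q\hat Z)_{>0}(1/\lambda),\tag{1.5}$$
and the subscripts select powers of $\lambda$. For a solution, as $\lambda\to\infty$,
$$\Omega=Z\,d(\lambda x+Pt)+O(1/\lambda),\qquad \hat\Omega=\hat Z\,d(\lambda y+Qt)+O(1/\lambda).\tag{1.6}$$
Equation (1.4) is precisely the constant term in the $dt$ component of the second relation.

This connection is flat. Indeed, by (1.1), the series $Z_y+[B,Z]$ solves the first equation of (1.3) and is orthogonal to $Z$. Its leading coefficient would be both parallel and orthogonal to $e_1$, so the series vanishes. Thus $Z$, and likewise $\hat Z$, is parallel in both $x$ and $y$. By (1.6), the $(x,t)$ curvature is then a Laurent polynomial that is bounded at $\infty$ and vanishes at $0$. It is therefore zero, and the $(y,t)$ curvature vanishes by symmetry.

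Conversely, suppose that a flat connection, holomorphic for $\lambda\ne0$, satisfies (1.6) for some function $\omega$. Here $Z$ and $\hat Z$ are understood to be unit series with leading term $e_1$, parallel in $x$ and in $y$ respectively. Comparing the expansions at $0$ and $\infty$ gives (1.2), (1.4), and (1.5), so $\omega$ is a solution. Each relation in (1.6) is preserved by gauge transformations of the form $I+O(1/\lambda)$.

Let $dF=F\Omega$ with $F(0,0,0)=I$. Sym's formula [14],
$$\mathbf r=F_\lambda F^{-1},\qquad \mathbf n=\operatorname{Ad}(F)e_3\qquad(\lambda=1),\tag{1.7}$$
gives $|\mathbf r_x|=|\mathbf r_y|=1$, $\mathbf r_x\cdot\mathbf r_y=\cos\omega$, and $\mathbf r_{xy}=\sin\omega\,\mathbf n$. This is a surface of curvature $-1$ with its asymptotic Tchebyshev net. It is singular where $\sin\omega=0$, which must happen somewhere by Hilbert's theorem.

We call a map $(\mathbf r,\mathbf n)$ obtained in this way from a solution of (1.1) on $\mathbb R^2$, followed by any rigid motion, a *front*. Every smooth pseudospherical patch over a closed coordinate rectangle is part of a front, as one sees by extending its Goursat data. A *motion* is the family of fronts given by a solution of (1.1) and (1.4), followed by one fixed rigid motion.

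Since $\mathbf r_t=\operatorname{Ad}(F)C_\lambda$, the normal velocity of a motion is
$$U=-\sum_N\ \sum_{i<N,\ i\text{ odd}}(N-i)(P_Np_i+Q_Nq_i).\tag{1.8}$$
This relation is triangular, so every finite combination of the $p_i$ and $q_i$ occurs. The coefficients $P_1,Q_1$ only translate the coordinates. The choice $P=\frac32\lambda-\frac12\lambda^3$, $Q=0$ gives equation (3.7) of [10]. The choice $P=Q=-\frac12\lambda^3$ gives
$$U=\omega_x+\omega_y,\qquad \omega_t=\tfrac12(\omega_{xxx}+\omega_{yyy})+\tfrac14(\omega_x^3+\omega_y^3).\tag{1.9}$$

## 2. Separation of variables

Consider the group of $H^1$ loops $g:\{|\lambda|=1\}\to SL(2,\mathbb C)$ with
$$g(\bar\lambda)^*=g(\lambda)^{-1},\qquad g(-\lambda)=\sigma_3g(\lambda)\sigma_3 .$$
Brander [3] proved that every such loop factors uniquely within the group as $g_-g_+$. Here $g_+$ is holomorphic inside the circle, $g_-$ is holomorphic outside, and $g_-(\infty)=I$. The factors depend real-analytically on $g$. Inversion gives a factorization in the opposite order.

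Given a solution, factor its frames as $F=F_+H_-$ and $\hat F=\hat F_+\hat H_-$. The connection $F_+^{-1}dF_+$ is entire in $\lambda$ and satisfies the first relation of (1.6). Hence it equals
$$(\lambda e_1-ue_3)\,dx+(PZ[u])_{\ge0}\,dt$$
for a real function $u$, where $Z[u]$ is $Z$ with $u$ in place of $\omega_x$. In the same way, $\hat F_+$ defines a function $v$. Flatness says that $u=u(x,t)$, $v=v(y,t)$, and
$$u_t=\partial_x\sum P_Np_N[u],\qquad v_t=\partial_y\sum Q_Nq_N[v].\tag{2.1}$$
At $t=0$, integrating first in $x$ and then in $y$ displays the factorization of $F$. Therefore $u(x,0)=\omega_x(x,0,0)$, and similarly $v(y,0)=\omega_y(0,y,0)$.

Put
$$\omega_0=\omega(0,0,0),\qquad\kappa=\exp(\omega_0e_3)\rho,\qquad F_-(\lambda)=\kappa\hat F_+(1/\lambda)\kappa^{-1}.$$
Since $\hat F(\lambda)=\kappa^{-1}F(1/\lambda)\exp(\omega e_3)\rho$, we have
$$F=F_+H_-=F_-H_+,\qquad H_+(0)=\exp\big((\omega_0-\omega)e_3\big),\tag{2.2}$$
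with $H_+$ holomorphic inside the circle.

Conversely, any $\omega_0$ and any solutions of (2.1) determine $F_\pm$. Factor $F_+^{-1}F_-=H_-H_+^{-1}$, and define $F$ and $\omega$ by (2.2), with $\omega(0,0,0)=\omega_0$. The two expressions for $F$ give the two relations of (1.6), so $\omega$ is a solution. Uniqueness of factorization shows that the two constructions are inverse to each other. This proves

**Proposition 1.** *Solutions of (1.1) and (1.4) correspond bijectively, through (2.2), to triples $(\omega_0,u,v)$, where $\omega_0\in\mathbb R$ and $u,v$ are arbitrary smooth real solutions of the uncoupled equations (2.1).*

In particular, (1.9) is equivalent to two independent copies of $u_t=\frac12u_{xxx}+\frac34u^2u_x$.

## 3. Deformations of a motion

From now until the discussion of necessity in §5, assume that $\deg P\ge3$ and $\deg Q\ge3$. Let $d$ be the larger degree. After multiplying $P$ and $Q$ by $T$, we may take the time interval to be $[0,1]$. The letter $c$ denotes varying constants.

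Let $\mathcal S$ be the set of solutions. For $a>0$ and an integer $k\ge2d$, put
$$D_a=[-a,a]^2,\qquad E_a^k=C\big([0,1];C^k(D_a)\big),$$
and let $\mathcal S_a^k$ be the closure in $E_a^k$ of the restrictions of solutions.

For any $w\in E_a^k$, define $F$ by integrating (1.5) and (1.2), with $w$ in place of $\omega$, first along the $t$-axis, then in $x$, and then in $y$. Define $\kappa$ using $w(0,0,0)$, and set
$$\mathbf n(\lambda)=\operatorname{Ad}(F)e_3,\qquad \hat{\mathbf n}(\lambda)=-\operatorname{Ad}(\kappa^{-1})\mathbf n(1/\lambda).$$
Their components are holomorphic functions of $\lambda\neq0$ with values in the complexification of $E_a^k$. For real $\lambda$, $F$ is unitary. Differentiating the transport equations and using Duhamel's formula therefore gives, for $\lambda\ge1$ and on bounded subsets of $E_a^k$,
$$\|\mathbf n\|\le c\lambda^k,\qquad \|\mathbf n[w]-\mathbf n[w']\|\le c\lambda^{k+d}\|w-w'\|.\tag{3.1}$$
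The same bounds hold for $\hat{\mathbf n}$.

A *generator* is a pair $\phi=(\phi^+,\phi^-)$ of functions $[1,\infty)\to\mathbb R^3$. Put
$$|\phi|_s=\int_1^\infty|\phi|\lambda^s\,d\lambda,\qquad X_\phi(w)=\int_1^\infty(\phi^+\cdot\mathbf n+\phi^-\cdot\hat{\mathbf n})\,d\lambda.\tag{3.2}$$
If $|\phi|_{k+d}<\infty$, then $X_\phi$ is a vector field on $E_a^k$ that is Lipschitz on bounded sets.

Call a vector $z$ *tangent* to a closed set $\mathcal M$ at $w$ if $\operatorname{dist}(w+\epsilon z,\mathcal M)=o(\epsilon)$ as $\epsilon\downarrow0$. The tangent vectors at $w$ form a closed set. We use the following form of Martin's invariance theorem [9]: *a closed subset of a Banach space is preserved by the forward flow of any locally Lipschitz vector field that is tangent to it at each of its points.*

To see that $X_\phi$ is tangent to $\mathcal S_a^k$, take a Laurent polynomial $\eta=\sum\eta_i\lambda^i$ with coefficients in $\mathbb R^3$, such that $\eta_i\parallel e_3$ for even $i$ and $\eta_i\perp e_3$ for odd $i$. Factor
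$$F^{-1}e^{\epsilon\eta}F=H_+H_-^{-1},\qquad H_-(\infty)=I,\qquad H_+(0)=\exp(\vartheta e_3),$$
with $\vartheta$ continuous and zero at $\epsilon=0$.

If $\omega\in\mathcal S$, then $FH_+=e^{\epsilon\eta}FH_-$ shows that $\Omega^{H_+}$ and $\Omega^{H_-}$ agree on the circle. Together they form a flat connection, holomorphic for $\lambda\ne0$, that satisfies (1.6) with the function $\omega-\vartheta$. Hence $\omega-\vartheta\in\mathcal S$. By continuity, $w\mapsto w-\vartheta$ preserves $\mathcal S_a^k$.

The derivative of $\vartheta$ at $\epsilon=0$ is the constant Laurent coefficient of $\eta\cdot\mathbf n$. The coefficients of $\mathbf n$ have the same parity properties as those of $\eta$. Thus every real linear combination of their components is tangent to $\mathcal S_a^k$. The vector $X_\phi(w)$ is a limit of such combinations, so it is tangent too.

The resulting flow on $\mathcal S_a^k$ does not blow up. On this set, $F_x=FA$ and $F_y=FB$ hold everywhere. So the spatial derivatives of order $i\le k$ satisfy
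$$|\partial^i\mathbf n|+|\partial^i\hat{\mathbf n}|\le c\lambda^i\qquad(\lambda\ge1),\tag{3.3}$$
where $c$ depends only on derivatives of $w$ of order less than $i$. Induction on $i$ bounds the flow on bounded intervals of its parameter.

The flows for different $a$ and $k$ agree, by uniqueness. A function that lies in every $\mathcal S_a^k$ satisfies (1.1) and the time-integrated form of (1.4), so it belongs to $\mathcal S$. Using Gronwall's inequality for continuous dependence, we obtain

**Proposition 2.** *If $|\phi|_{k+d}<\infty$, then $X_\phi$ has a complete flow on $\mathcal S_a^k$ for every $a$. The flow depends continuously on the initial point, and on $\phi$ in this norm. If $|\phi|_s<\infty$ for all $s$, the flow preserves $\mathcal S$.*

## 4. The initial and final surfaces

Fix $0<a<a'<b$ and $k\ge2d$, and put $m=k+d+1$. By uniqueness in the Goursat problem, a solution of (1.1) is determined by its values on the axes. We therefore consider four *arms*: the segments $\{|x|\le b,\ y=0\}$ and $\{x=0,\ |y|\le b\}$ at each of the times $j=0,1$.

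Let $\tau$ denote restriction to the arms. For $s\ge1$, let $\mathcal H^s$, with norm $\|\cdot\|_s$, consist of four functions in $H^s[-b,b]$ whose values agree where the arms cross.

A *state* is a pair $\xi=(w,g)$ with $w\in\mathcal S_a^k$ and $g\in\mathcal H^l$, for an integer $l\ge k$, such that $w=g$ wherever both are defined. Let $G(t)=F(0,0,t)$. We continue $F$ along the arms using $g$. On an $x$-arm this gives $F=G(j)W_j(x)$, where $W_j(0)=I$. Then (3.2) also defines a function $\tau X_\phi(\xi)$ on the arms. Every statement below about $\mathbf n$, $x$, and $P$ has a transpose about $\hat{\mathbf n}$, $y$, and $Q$.

*Asymptotics.* Let $\nu=\deg P$, let $Z'$ be $Z$ truncated after $\lambda^{-\nu}$, and put $S=\frac12I-2Z'e_1$. As matrices, $e_1^2=-\frac14I$ and $Z'^2=-\frac14I+O(\lambda^{-\nu-1})$. Hence
$$S=I+O(1/\lambda),\qquad S^{-1}Z'S=e_1+O(\lambda^{-\nu-1}).$$
By (1.6), $(GS)_t=GS\,(Pe_1+O(1/\lambda))$. The error involves at most $2d$ spatial derivatives of $\omega$, so the resulting estimate for $G$ passes to $\mathcal S_a^k$. The same argument applies to $W_j$, with $Z$ truncated after $\lambda^{-1}$. We find, for large $|\lambda|$,
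$$\begin{aligned}G(t)&=\exp(Pte_1)+O(1/\lambda)&&\text{when }P(\lambda)\text{ is real},\\ W_j(x)&=\exp(\lambda xe_1)+O(1/\lambda)&&\text{when }\lambda\text{ is real}.\end{aligned}\tag{4.1}$$

Put $\Psi_j=\operatorname{Ad}(W_j)e_3$ and $\mathbf n_0(\theta)=\cos\theta\,e_3-\sin\theta\,e_2$. We have
$$\partial_x^i\Psi_j=\operatorname{Ad}(W_j)\big(\lambda^i(\operatorname{ad}e_1)^ie_3+\text{lower powers of }\lambda\big).$$
The lower terms contain at most $i-1$ derivatives of $g$, and are linear in the highest one. Together with (4.1) and interpolation, this gives, for real $\lambda$,
$$\|\Psi_j-\mathbf n_0(\lambda x)\|_{H^s}\le c(1+|\lambda|)^{s-1},\qquad0\le s\le l+1.\tag{4.2}$$
Since $B=O(1/\lambda)$, it follows that, in $H^s$ for $1\le s\le l+1$ and $\lambda\ge1$,
$$\begin{aligned}\mathbf n&=\mathbf n_0(\lambda x+jP)+O(\lambda^{s-1})&&\text{on the }x\text{-arms},\\ \mathbf n&=O(1)&&\text{on the }y\text{-arms}.\end{aligned}\tag{4.3}$$
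The constants are uniform for states in bounded subsets of $E_a^k\times\mathcal H^l$.

*An approximate inverse.* Given $h\in\mathcal H^s$, extend its four components to functions with support in a fixed interval, using one extension operator bounded on all $H^s$, $s\ge0$. For a function $f$, write $\tilde f(\lambda)=\pi^{-1}\int f(x)e^{-i\lambda x}dx$. If $h_0,h_1$ are the components of $h$ on the $x$-arms, set
$$\phi_h^+=(\operatorname{Re}\beta)e_3+(\operatorname{Im}\beta)e_2,\qquad\beta=\tilde h_0+e^{-iP}\tilde h_1.\tag{4.4}$$
Define $\phi_h^-$ in the same way from the $y$-arms and $Q$. Then
$$|\phi_h|_{s-1}\le c\|h\|_{s-1/4},\qquad\|\tau X_{\phi_h}(\xi)-h\|_s\le c\|h\|_{s-1/4}.\tag{4.5}$$
These hold for $s\ge2$, with $s\le l+1$ in the second.

The first bound is Cauchy–Schwarz. For the second, note that
$$\phi_h^+\cdot\mathbf n_0(\theta)=\operatorname{Re}(\beta e^{i\theta}),\qquad h_j(x)=\operatorname{Re}\int_0^\infty\tilde h_je^{i\lambda x}d\lambda .$$
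There are three errors. The remainders in (4.3) and its transpose are controlled by the first bound. The omitted range $0\le\lambda\le1$ gives a smoothing operator. The cross terms between the two times have kernels $\int_1^\infty e^{i\lambda(x-x')\pm iP(\lambda)}d\lambda$. These are smooth for bounded $x-x'$, by repeated integration by parts, because $\nu\ge3$.

*Relations between the box and the arms.* Let $\ell$ be a continuous real functional on $E_a^k$, and let $\ell_j^x,\ell_j^y$ be such functionals on $H^m$ of the four arms. Suppose that, at a state with $g\in\mathcal H^m$, their sum annihilates $(X_\phi,\tau X_\phi)$ for every $\phi\in C_c^\infty$. Varying $\phi^+$ and continuing analytically gives
$$\ell(\mathbf n)+\sum_{j=0,1}\operatorname{Ad}(G(j))(\Phi_j+\Theta_j)=0\qquad(\lambda\ne0).\tag{4.6}$$
Here $\Phi_j=\ell_j^x(\Psi_j)$, and the contribution $\Theta_j$ of the $y$-arm is bounded near $\infty$. The function $\Phi=(\Phi_0,\Phi_1)$ is entire, and
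$$|\Phi|\le c(1+|\lambda|)^me^{b|\operatorname{Im}\lambda|}.$$

Choose any $\alpha\in(a,b)$, or any $\alpha\in(0,b)$ if $\ell=0$. We claim that
$$|\Phi|\le c(1+|\lambda|)^me^{\alpha|\operatorname{Im}\lambda|}.\tag{4.7}$$
Introduce a conformal coordinate $z$ near $\infty$ by
$$P(\lambda)=-P_\nu z^\nu,\qquad\lambda=e^{i\pi/\nu}z+O(1).$$
Let $\Gamma$ be the curve on which $z$ is large and positive. On $\Gamma$, $G$ is bounded by (4.1), so $\ell(\mathbf n)=O(|\lambda|^ke^{a\operatorname{Im}\lambda})$.

First we bound the $e_1$ component of $\Phi_j$ on $\Gamma$. With $u=g_x$ on the arm and $\zeta_\pm=\zeta_2\pm i\zeta_3$, the equation $\zeta_x+[A,\zeta]=0$ reads
$$\zeta_1'=-u\zeta_2,\qquad\zeta_\pm'=\mp i\lambda\zeta_\pm+u\zeta_1.$$
Impose $\zeta_1(0)=1$ and $\zeta_\pm(\pm b)=0$. For large $\operatorname{Im}\lambda$, the corresponding integral equation for $\zeta_1$ is a contraction. It gives $\zeta=e_1+O(1/\lambda)$ on $\Gamma$, and differentiation gives $\|\zeta\|_{H^m}=O(|\lambda|^m)$. Since $\Psi_j(x)\cdot\zeta(0)=e_3\cdot\zeta(x)$,
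$$|\Phi_j\cdot e_1|\le c|\Phi_j|/|\lambda|+c|\lambda|^m\qquad\text{on }\Gamma.\tag{4.8}$$

Now suppose that $\mu(z)=|\Phi|e^{-\alpha\operatorname{Im}\lambda}$ is unbounded on $\Gamma$. We know that $\mu\le e^{c_0z}$ for some $c_0>0$. Start at an arbitrarily large $z$ where $\mu$ is at least $1$ and at least as large as at all earlier points. If the maximum on $[z,z+1]$ exceeds $e^{c_0+1}\mu(z)$, move to that maximum and repeat. The exponential bound forces this process to stop. We obtain arbitrarily large $z_*$ such that
$$M:=|\Phi(z_*)|\ge e^{\alpha\operatorname{Im}\lambda(z_*)},\qquad|\Phi|\le cM\ \text{ on }[z_*-1,z_*+1].$$

On the unit disc about $z_*$, $|\Phi|\le e^{cz_*}$. The two-constants theorem in its two half-discs gives
$$|\Phi(z)|\le cMe^{cz_*|\operatorname{Im}z|}\qquad(|z-z_*|\le\tfrac12).$$
Apply Cauchy's estimate on the disc of radius $1/z_*$. Since $\nu\ge3$, it gives
$$\Phi(z)=\Phi(z_*)+o(M)\qquad\text{for }|z-z_*|\le cz_*^{1-\nu}.$$
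On a real interval of this length, $P$ changes by $2\pi$. Also $\ell(\mathbf n)$ and $\Theta_j$ are $o(M)$ there. So (4.1) and (4.6) imply
$$\Phi_0(z_*)+\operatorname{Ad}(e^{\theta e_1})\Phi_1(z_*)=o(M)\qquad\text{for every angle }\theta.$$
Taking $\theta=0$ and $\theta=\pi$ shows that the components of both $\Phi_j(z_*)$ orthogonal to $e_1$ are $o(M)$. By (4.8), so are the $e_1$ components. This contradicts the definition of $M$.

Thus $\Phi e^{i\alpha\lambda}(\lambda+i)^{-m}$ is bounded on $\Gamma$ and on the real axis. Far from the origin, $\Gamma$ divides the upper half-plane into two regions, each contained in a sector of opening less than $\pi$. The Phragmén–Lindelöf principle gives (4.7) there, and reality gives it in the lower half-plane.

*Supports.* Next we show that $\ell_j^x$ annihilates every $f\in H^m[-b,b]$ that vanishes on $[-\alpha,\alpha]$. Let $\psi=\Psi_j\cdot(e_3-ie_2)$. The function $\psi-e^{i\lambda x}$ has exponential type at most $|x|$. By (4.1), it is bounded in $L^2(d\lambda)$ uniformly in $x$. The Paley–Wiener theorem therefore gives
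$$Vf(x):=\tfrac12\int_{\mathbb R}\tilde f(\lambda)\psi(x,\lambda)\,d\lambda=f(x)+\int_{-|x|}^{|x|}\mathsf k(x,x')f(x')\,dx',$$
with $\|\mathsf k(x,\cdot)\|_{L^2}$ bounded. In particular, $Vf$ depends only on $f|_{[-b,b]}$.

This Volterra operator is invertible on $L^2[-b,b]$. Both it and its inverse preserve vanishing on $[-\alpha,\alpha]$. By (4.2) and Cauchy–Schwarz, $V-I$ maps $H^{s-1/4}$ to $H^s$ for $\frac14\le s\le m$. So $V$ is also invertible on $H^m$.

If $f$ is smooth and vanishes near $[-\alpha,\alpha]$, then (4.7) and the Paley–Wiener–Schwartz theorem give $\ell_j^x(Vf)=0$. Density and the invertibility of $V$ prove our assertion. By transposition, it also holds for $\ell_j^y$.

Finally, suppose that $\ell=0$. Then $\alpha$ is arbitrarily small, so each functional is a finite combination of derivatives of $\delta$ at the crossing. Because the arms agree there, we may move the undifferentiated term of $\ell_j^y$ into $\ell_j^x$. This makes $\Theta_j=O(1/\lambda)$.

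If the $\ell_j^x$ are not both zero, let $i$ be the highest order occurring in them, with coefficients $\beta_0,\beta_1$. Dividing (4.6) by $\lambda^i$ gives
$$\big(\beta_0+\beta_1\operatorname{Ad}(e^{Pe_1})\big)(\operatorname{ad}e_1)^ie_3\longrightarrow0\qquad(\lambda\to+\infty).$$
This forces $\beta_0=\beta_1=0$, a contradiction. Hence $\ell_j^x=0$, and the transposed argument then gives $\ell_j^y=0$.

By the Hahn–Banach theorem, we have proved

**Proposition 3.** *Let $\xi=(w,g)$ be a state with $g\in\mathcal H^m$, and let $\phi$ range over $C_c^\infty$.*

*(i) The vectors $\tau X_\phi(\xi)$ are dense in $\mathcal H^m$.*

*(ii) If all four components of $h\in\mathcal H^m$ vanish on $[-a',a']$, then $(0,h)$ is a limit in $E_a^k\times\mathcal H^m$ of vectors $(X_\phi(w),\tau X_\phi(\xi))$.*

## 5. Joining two surfaces

Let $\mathcal M$ be the closure of $\{(\omega,\tau\omega):\omega\in\mathcal S\}$ in $E_a^k\times\mathcal H^m$. Its points are states.

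For $\phi\in C_c^\infty$, the formulas for $(X_\phi,\tau X_\phi)$ define a locally Lipschitz field on the whole product space. Its flow preserves $\mathcal M$, by Proposition 2 and continuous dependence, so the field is tangent to $\mathcal M$. By Proposition 3(ii), the constant field $(0,h)$ is then tangent to $\mathcal M$ at every point. The invariance theorem gives
$$(w,g)\in\mathcal M,\quad h=0\text{ on }[-a',a']\quad\Longrightarrow\quad(w,g+h)\in\mathcal M.\tag{5.1}$$
There is no restriction on the size of $h\in\mathcal H^m$.

*Removing the error.* Let $\xi_*=(w,g)\in\mathcal M$, with $g$ smooth. We show that $w$ is a limit of solutions satisfying $\tau\omega=g$ exactly.

By (4.5), the operator $h\mapsto\tau X_{\phi_h}(\xi_*)$ is Fredholm of index zero on $\mathcal H^m$. By Proposition 3(i), its range has a complement spanned by vectors $\tau X_\phi(\xi_*)$ with $\phi\in C_c^\infty$. Mapping its kernel onto this complement, we obtain a bounded finite-rank map $h\mapsto\chi_h\in C_c^\infty$ such that the operator
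$$L(\xi)h=\tau X_{Jh}(\xi),\qquad Jh=\phi_h+\chi_h,$$
is invertible at $\xi=\xi_*$. Write $L_*=L(\xi_*)$. We have $|Jh|_{k+d}\le c\|h\|_m$. For states bounded in $E_a^k\times\mathcal H^l$,
$$\|L(\xi)h-h\|_s\le c\big(\|h\|_{s-1/4}+\|h\|_m\big),\qquad2\le s\le l+1.\tag{5.2}$$

Also, $L(\xi)$ is norm-continuous on $\mathcal H^m$ as the state varies in $E_a^k\times\mathcal H^m$. This is clear for the part of (3.2) with $\lambda\le R$. The leading term of (4.3) does not depend on $\xi$, so the range $\lambda>R$ contributes at most $cR^{-1/2}$ to $\|L(\xi)-L(\xi')\|$.

Choose $\omega\in\mathcal S$ with $(\omega,\tau\omega)$ close to $\xi_*$, and put
$$\delta=2\|L_*^{-1}\|\,\|g-\tau\omega\|_m .$$
For $\|h\|_m\le\delta$, let $\omega_\sigma$, $0\le\sigma\le1$, be the flow of $X_{Jh}$ from $\omega$. Put $\xi_\sigma=(\omega_\sigma,\tau\omega_\sigma)$. Then
$$\tau\omega_\sigma=\tau\omega+\int_0^\sigma L(\xi_{\sigma'})h\,d\sigma'.\tag{5.3}$$

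Estimate (3.3), applied on $D_a$ and separately along each arm, bounds $\xi_\sigma$ in $E_a^k\times\mathcal H^k$. Equations (5.2) and (5.3) raise the second index to $m$, one unit at a time. Consequently $\xi_\sigma$ stays within $c\|h\|_m$ of $(\omega,\tau\omega)$ in $E_a^k\times\mathcal H^m$. All these constants are uniform for $(\omega,\tau\omega)$ near $\xi_*$.

Write $\tau\omega_1=\tau\omega+L_*h+\mathcal R(h)$. If $(\omega,\tau\omega)$ is close enough to $\xi_*$, continuity of $L$ and (5.2) give
$$\|\mathcal R(h)\|_m\le\frac{\|h\|_m}{2\|L_*^{-1}\|},\qquad\|\mathcal R(h)\|_{m+1/4}\le c\|h\|_m.$$
By Proposition 2 on $D_b$, $\mathcal R$ is continuous into $\mathcal H^k$. The second bound then makes it continuous and compact into $\mathcal H^m$. Schauder's theorem gives a fixed point of
$$h\mapsto L_*^{-1}\big(g-\tau\omega-\mathcal R(h)\big)$$
in the ball of radius $\delta$. At this fixed point, $\tau\omega_1=g$.

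It remains to check smoothness. We have
$$h=g-\tau\omega-\int_0^1\big(L(\xi_\sigma)h-h\big)\,d\sigma,$$
and $g-\tau\omega$ is smooth. If $h$ and the $\tau\omega_\sigma$ are bounded in $\mathcal H^l$, four applications of (5.2) put $h$ in $\mathcal H^{l+1}$. Then (5.3) bounds the $\tau\omega_\sigma$ there too. Thus $h$ is smooth, all the norms $|Jh|_s$ are finite, and $\omega_1\in\mathcal S$ by Proposition 2. As $(\omega,\tau\omega)\to\xi_*$, we have $\omega_1\to w$ in $E_a^k$, as required.

*Exhaustion.* Let $\omega\in\mathcal S$, and let $f_0,f_1$ be solutions of (1.1) on $\mathbb R^2$ that agree with $\omega(\cdot,0),\omega(\cdot,1)$ on $D_{a'}$. Fix $\epsilon>0$. Choose
$$a_0=a<a_1=a'<a_2<\cdots\to\infty,$$
and put $\omega^0=\omega$.

Suppose that the end values of $\omega^i$ agree with $f_0,f_1$ on the axes out to distance $a_{i+1}$. Apply (5.1) and the preceding construction with $(a_i,a_{i+1},a_{i+2},k+i)$ in place of $(a,a',b,k)$. We get a solution $\omega^{i+1}$ that has the correct end values on the axes out to $a_{i+2}$ and lies within $2^{-i-1}\epsilon$ of $\omega^i$ in $E_{a_i}^{k+i}$.

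The sequence converges in each of these spaces. Its limit is a solution with the correct values on the entire axes. This proves

**Proposition 4.** *Let $\omega\in\mathcal S$, and let $f_0,f_1$ be smooth solutions of (1.1) on $\mathbb R^2$ that agree near $D_a$ with the initial and final values of $\omega$. For every $k$, there are solutions arbitrarily close to $\omega$ in $E_a^k$ whose initial and final values are exactly $f_0$ and $f_1$.*

By translation invariance, the square may be centered anywhere.

*Arbitrary shapes.* Now let $f_0,f_1$ be any smooth solutions of (1.1). The Cauchy problem for (1.1), with $\omega$ and $\omega_x$ given on the diagonal $x=y$, is globally solvable. The value at $(x,y)$ depends only on the data between $(x,x)$ and $(y,y)$. By cutting off the data of $f_j$, we obtain solutions $f_j'$ that vanish near $(0,0)$ and equal $f_j$ near $(3,3)$.

Apply Proposition 4 to the zero solution at $(0,0)$. This gives a solution from $f_0'$ to $f_1'$. Apply it again to that solution at $(3,3)$. This gives a solution from $f_0$ to $f_1$.

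Solutions on adjacent time intervals join smoothly if they agree at the common time, because (1.4) expresses all time derivatives through spatial ones.

*Position in space.* To fix the position as well, consider the rigid motion $\mathbf g(x,y,t):v\mapsto\mathbf r+\operatorname{Ad}(F)v$, with $\lambda=1$. Let $\mathcal G_T\subset SE(3)$ be the set of displacements
$$\mathbf g(0,0,0)^{-1}\mathbf g(0,0,T)$$
produced by solutions with $\omega=0$ at times $0$ and $T$. Then $\mathcal G_T\mathcal G_{T'}\subset\mathcal G_{T+T'}$. We show that $\mathcal G_T=SE(3)$.

First, $\mathcal G_T$ is dense. Along the diagonal, the Cauchy data $(\omega,\omega_x)=(0,0)$ translate the frame with velocity $2e_1$. The data $(\pi,u)$ rotate it with angular velocity $2e_1-ue_3$, without translation. Finite successions of these motions produce every element of $SE(3)$. A suitable $u$ produces whole turns over any given length, so the segment can be lengthened without changing the result.

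Smooth these piecewise constant data. For any $\gamma_0,\gamma_1\in SE(3)$, we obtain a point $p$ on the diagonal and two fronts whose angles vanish near $0$ and near $p$, and whose displacements from $0$ to $p$ are arbitrarily close to $\gamma_0$ and $\gamma_1$.

Join the two angle functions by Proposition 4, staying close to the zero solution near the origin. By flatness, the displacement in time at $p$ is close to $\gamma_0^{-1}\gamma_*\gamma_1$, where $\gamma_*$ is the displacement of the zero solution. Apply Proposition 4 at $p$ to replace both end values by zero, and translate $p$ to the origin. This proves density.

Next, translating a solution in $(x,y)$ conjugates its displacement by a rotation about, and a translation along, the $e_1$-axis. So $\mathcal G_T$ is invariant under conjugation by this two-dimensional group. Let $\mathfrak h$ be its Lie algebra.

The span of the spaces $(I-\operatorname{Ad}\gamma)\mathfrak h$, $\gamma\in SE(3)$, is an ideal that is not contained in the translations. It is therefore all of $se(3)$. Six elements $\gamma_1,\dots,\gamma_6$ suffice to span it, and this condition on them is open. By density, we may take $\gamma_i=g_1\cdots g_i$ with all $g_i\in\mathcal G_{T/7}$. The map
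$$(\eta_1,\dots,\eta_6)\in\mathfrak h^6\longmapsto\prod_{i=1}^6e^{\eta_i}g_ie^{-\eta_i}\in\mathcal G_{6T/7}$$
has right-trivialized derivative $\sum_i(\operatorname{Ad}\gamma_{i-1}-\operatorname{Ad}\gamma_i)\eta_i$ at zero, where now $\gamma_0=I$. Its image contains each $(I-\operatorname{Ad}\gamma_i)\mathfrak h$, so it is onto. Thus $\mathcal G_{6T/7}$ contains an open set. Multiplying by the dense set $\mathcal G_{T/7}$ gives $\mathcal G_T=SE(3)$.

We can now join any two fronts in three stages, each of duration $T/3$. The first takes the initial angle to zero, and the last takes zero to the final angle. The middle stage supplies the rigid displacement needed to put the final front in its prescribed position.

*Necessity.* Suppose instead that $\deg Q\le1$. A translation of $y$ proportional to $t$ reduces us to $Q=0$. Then $C$ is polynomial in $\lambda$, so the transport $G_y$ from $(0,y,0)$ to $(0,y,T)$ is entire.

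Let $\omega=0$ at $t=0$, and let $W(y)$ be the transport along the $y$-axis at time $T$. Flatness gives
$$G_0^{-1}\exp(-ye_1/\lambda)=W(y)\,G_y^{-1}.$$
The right side is the factorization of §2, and the left side is real-analytic in $y$. Hence $W$, and with it $\omega(0,y,T)$, is real-analytic in $y$. Fronts without this property cannot be reached. The case $\deg P\le1$ is the transpose. We have now proved our main result.

**Theorem.** *Let $P,Q$ be odd real polynomials, and let $T>0$. The following are equivalent.*

*(a) Both hierarchies enter the normal velocity (1.8); that is, $\deg P\ge3$ and $\deg Q\ge3$.*

*(b) For any two fronts in $\mathbb R^3$, there is a smooth motion governed by (1.4) on $\mathbb R^2\times[0,T]$ that equals the first at $t=0$ and the second at $t=T$.*

*In particular, (b) holds for $U=\omega_x+\omega_y$ and fails for $U=\omega_x$.*

By joining intervals, a mixed motion can be made to pass through any prescribed fronts at any set of times with no finite accumulation point. Thus every front lies on a motion of any given period, and a single motion can be dense in the space of fronts with its local $C^\infty$ topology. Although the equations separate completely by Proposition 1, no nonconstant function of the front is conserved by all their smooth solutions.

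This is consistent with the usual conservation laws, which require conditions at infinity. The theorem gives no bounds there. Nor does it assert that a patch stays immersed at intermediate times.

(Note: If only $\deg P\ge3$, the proof of Proposition 4 applies with the $y$-arms and $\phi^-$ omitted, and it prescribes the end values on the $x$-axis. Use it twice, at $(0,0)$ and $(3,0)$, with $Q=0$. It follows that any two smooth real functions on the line are the values at times $0$ and $T$ of a smooth solution of the focusing mKdV equation, and likewise of each higher equation in its hierarchy.)
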